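\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corol}[lemma]{Corollary}
\newtheorem{defin}[lemma]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tens}{\otimes}
\newcommand{\eps}{\epsilon}
\newcommand{\proof}{\noindent{\bf Proof\quad}}
\newcommand{\qed}{\ $\square$\bigskip}

\begin{document}

\begin{center}
{\bf QUANTUM CHANNELS AS QUANTUM RANDOM WALKS}\\[8pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent ABSTRACT Majid showed that a step of a random walk on any Hopf algebra consists of a joint evolution $W$ followed by an expectation value. We prove a converse, which determines exactly the finite quantum systems whose dynamics arise in this way. A quantum channel can be realised in a random walk on a Hopf $*$-algebra if and only if it is faithful. The Hopf $*$-algebra can be taken compact if and only if the channel has a faithful stationary state. For channels on $d\times d$ matrices it can be taken of Kac type if and only if the channel is doubly stochastic. The last statement is a form of Birkhoff's theorem that is known to fail for ordinary groups. The compact realization uses a free unitary quantum group and one six-level ancilla, whatever the value of $d$, and an example shows that some ancilla is necessary. Time-reversal of the channel is given by the unitary antipode, and the construction extends to continuous time.
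\end{quote}

\section{Introduction}

A quantum channel on the matrix algebra $M_d$ is a map
\[ T(x)=\sum_a K_a^*xK_a,\qquad \sum_aK_a^*K_a=1. \]
It describes one time step of an open quantum system. A random walk on a Hopf $*$-algebra $H$ is specified by a state $\phi$, and one step of it is $T_\phi=(\phi\tens\id)\Delta$. Majid \cite{Ma} asked whether such walks are physical quantum processes when $H$ is non-commutative. His operator realization theorem answers that they are. With $H$ acting on itself by left multiplication,
\begin{equation}\label{MTW}
T_\phi(h)=(\phi\tens\id)\left(W(h\tens1)W^{-1}\right),\qquad W(g\tens h)=(\Delta g)(1\tens h),
\end{equation}
where $W$ is invertible and obeys the pentagon identity.

This gives an inclusion of random walks among quantum processes. The purpose of this paper is to find its image. The classical model is Birkhoff's theorem, which says that a stochastic matrix comes from a random walk on a group of permutations precisely when it is doubly stochastic. The naive quantum analogue is false. For $d\ge3$ there are doubly stochastic channels that are not mixtures of unitary conjugations \cite{LS}. Haagerup and Musat \cite{HM} found some that are not even factorizable, so that no maximally mixed ancilla can repair the failure.

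Our main result, in Section~3, is that quantum groups do repair it, and that the stationary state need not be a trace. If $T$ has a faithful stationary state and $D$ is the dephasing channel of a six-level system, then $T\tens D$ is exactly the transition operator of a random walk for a free unitary quantum group. It follows that the finite-dimensional systems which sit inside (\ref{MTW}) for a compact quantum group are precisely the channels with a faithful stationary state. We also give a channel on $M_3$ for which the ancilla cannot be omitted.

Section~4 turns to time-reversal. By pairing a channel with its reverse we remove the assumption of a stationary state, at the price of compactness, and obtain the criterion for arbitrary Hopf $*$-algebras. We then pass to continuous time. Section~2 fixes the setting and proves the necessary conditions, which are the easy half.

Several special cases and neighbouring results are known. Random walks on comodule algebras are treated by Franz and Gohm \cite{FG}. If no invertibility is asked of the random transformations, every channel on $M_d$ is a `random quantum map' by Stinespring's theorem \cite{SG}; the difficulty for us lies in providing an antipode. Duals of groups give Schur multiplier channels, including non-factorizable ones \cite{CN}. The Gaussian generators on the free unitary quantum group $U_N^+$ are described in \cite{FFS} by matrices with $\sum L_r^*L_r=\sum L_rL_r^*$, and from this one can read off the doubly stochastic case in continuous time, without an ancilla.

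For a single doubly stochastic channel our problem is to find a dilation by a \emph{biunitary}, a unitary whose partial transpose is also unitary. In finite dimensions these are the interactions that give a doubly stochastic channel for every state of the environment \cite{DNP}. Lie, Son, Boes, Ng and Wilming \cite{Lie} show that when the environment is finite and its state must be left unchanged, they do not give even all factorizable channels. In a related direction, not every quantum magic square dilates to a quantum permutation matrix \cite{DDN}. We know of no earlier realization theorem for general channels. We do not determine the smallest ancilla, and we leave open whether one is needed in the doubly stochastic case.

\section{Random Walks and Quantum Channels via Hopf Algebras}

All algebras are complex and unital. Hilbert spaces are separable and inner products are antilinear in the first variable.

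\subsection{Channels}

A \emph{channel} on a finite-dimensional $C^*$-algebra $A$ is a unital completely positive map $T:A\to A$. It is \emph{faithful} if $T(x^*x)=0$ implies $x=0$. A state $\psi$ is \emph{stationary} if $\psi\circ T=\psi$. A channel on $M_d$ with Kraus operators $K_1,\dots,K_r$ is faithful iff $\sum K_aK_a^*$ is invertible. The state $\Tr(\rho\,\cdot)$ is stationary iff
\begin{equation}\label{stat}
\sum_aK_a\rho K_a^*=\rho .
\end{equation}
The channel is \emph{doubly stochastic} if this holds for $\rho=1/d$.

\subsection{Transition Operators}

Let $H$ be a Hopf $*$-algebra. Its antipode $S$ is automatically bijective. A state on $H$ is a linear functional with $\phi(1)=1$ and $\phi(h^*h)\ge0$, and the convolution $\phi\psi=(\phi\tens\psi)\Delta$ of two states is a state.

We call $H$ \emph{compact} if it has a faithful state $\int$ with $(\int\tens\id)\Delta h=(\id\tens\int)\Delta h=(\int h)1$. This holds iff $H$ is spanned by the entries of unitary matrices $v$ with $\Delta v_{ij}=\sum_kv_{ik}\tens v_{kj}$, the unitary corepresentations \cite{DK}. In that case every state has a GNS representation by bounded operators. A compact $H$ is \emph{of Kac type} if $\int$ is a trace.

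A \emph{coaction} on a finite-dimensional $C^*$-algebra $B$ is a unital $*$-homomorphism $\alpha:B\to H\tens B$ with $(\Delta\tens\id)\alpha=(\id\tens\alpha)\alpha$ and $(\eps\tens\id)\alpha=\id$. A state $\phi$ then drives a walk on $B$ with transition operator
\[ T_\phi=(\phi\tens\id)\alpha,\qquad T_\psi T_\phi=T_{\phi\psi}. \]

\begin{defin}\label{real}
A channel $T$ on $A$ is realised in the random walk $(H,\phi)$ if there are a coaction of $H$ on a finite-dimensional $C^*$-algebra $B$ and an injective $*$-homomorphism $j:A\to B$, not necessarily unital, with $T_\phi\circ j=j\circ T$.
\end{defin}

The space $B$ is only a convenience, since any realization can be moved inside a Hopf algebra.

\begin{lemma}\label{inside}
If $T$ is realised in $(H,\phi)$, there are a Hopf $*$-algebra $H'$, a state $\phi'$ on it and an injective $*$-homomorphism $J:A\to H'$ such that
\begin{equation}\label{Wform}
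J(Tx)=(\phi'\tens\id)\left(W(J(x)\tens1)W^{-1}\right),
\end{equation}
where $W$ is the operator (\ref{MTW}) for $H'$. If $H$ is compact, or of Kac type, then so is $H'$.
\end{lemma}
\proof Embed $B$ in some $M_N$. This is a direct summand of the group algebra $\C S_{N+1}$, so there is an injective $*$-homomorphism $\iota:B\to\C S_{N+1}$. Put $H'=H\tens\C S_{N+1}$, $\phi'=\phi\tens\eps$ and $J=(\id\tens\iota)\alpha j$. The transition operator of $\phi'$ on $H'$ is $((\phi\tens\id)\Delta)\tens\id$. It sends $J(x)$ to
\[ (\phi\tens\id\tens\iota)(\id\tens\alpha)\alpha j(x)=(\id\tens\iota)\alpha T_\phi j(x)=J(Tx). \]
Now use (\ref{MTW}). \qed

Non-unital embeddings are unavoidable here, because the counit of $H'$ is a character and $M_d$ has none for $d\ge2$.

\begin{lemma}\label{nec}
Suppose that $T$ is realised in $(H,\phi)$. Then $T$ is faithful. If $H$ is compact, $T$ has a faithful stationary state, which can be taken tracial if $H$ is of Kac type.
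\end{lemma}
\proof Let $x\in B$ with $T_\phi(x^*x)=0$. Diagonalising the form $\phi(g^*h)$, write $\alpha(x)=\sum_ih_i\tens b_i$ with $\phi(h_i^*h_k)=\theta_i\delta_{ik}$ and $\theta_i\in\{0,1\}$. Then $\sum\theta_ib_i^*b_i=0$, so $b_i=0$ when $\theta_i=1$. When $\theta_i=0$ we have $\phi(gh_i)=0$ for all $g$, by Cauchy--Schwarz. In the notation $\alpha(x)=x_{(-1)}\tens x_{(0)}$, this gives $\phi(gx_{(-1)})x_{(0)}=0$ for all $g\in H$. Applying $\alpha$,
\[ \phi(gx_{(-2)})\,x_{(-1)}\tens x_{(0)}=0\qquad\text{for all }g\in H. \]
Expand the factor $x_{(-1)}$ in a basis $k_l$ of $H$, take $g=S^{-1}k_l$ in the coefficient of $k_l$, and sum over $l$. The result is
\[ 0=\phi\big((S^{-1}x_{(-1)})x_{(-2)}\big)x_{(0)}=x. \]
So $T_\phi$ is faithful, and hence so is $T$.

Now let $H$ be compact and let $\tau$ be a faithful tracial state on $B$. The state $\psi=(\int\tens\tau)\alpha$ is faithful, because $\alpha$ is injective. It is a trace if $\int$ is. Invariance of $\int$ gives
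\begin{equation}\label{inv}
(\id\tens\psi)\alpha(x)=\psi(x)1 ,
\end{equation}
so $\psi\circ T_\phi=\psi$. After normalization, $\psi\circ j$ is the required state. \qed

\subsection{Free Unitary Quantum Groups}

Fix $F={\rm diag}(f_1,\dots,f_N)$ with all $f_i>0$. For any $N\times N$ matrix $b$ with entries in a vector space, put
\begin{equation}\label{tilde}
\tilde b=F^{1/2}b^tF^{-1/2},\qquad\text{that is,}\quad \tilde b_{ji}=(f_j/f_i)^{1/2}b_{ij}.
\end{equation}
Let $H_F$ be the $*$-algebra generated by the entries of a matrix $u$, subject to $u$ and $\tilde u$ being unitary. With $\Delta u_{ij}=\sum_ku_{ik}\tens u_{kj}$ it is a compact Hopf $*$-algebra, the free unitary quantum group of Van Daele and Wang \cite{VW}. For scalar $F$ it is $U_N^+$, which is of Kac type.

It coacts on $M_N$ by $\alpha(x)=u^*(1\tens x)u$, so that
\begin{equation}\label{Tcomp}
T_\phi(x)_{jl}=\sum_{i,k}x_{ik}\,\phi(u_{ij}^*u_{kl}).
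\end{equation}
Suppose that $\phi$ is the state of a unit vector $\xi$ in a representation $u\mapsto U$, and that for some matrices $C_a\in M_N$ and orthonormal vectors $\eta_a$,
\begin{equation}\label{kraus}
U_{ij}\xi=\sum_a(C_a)_{ij}\,\eta_a .
\end{equation}
Then (\ref{Tcomp}) reads $T_\phi(x)=\sum_aC_a^*xC_a$.

Our task is therefore to complete the data (\ref{kraus}) to a matrix $U$ for which $U$ and $\tilde U$ are both unitary. Either condition alone is easy to arrange. The two are coupled because they concern the same entries.

\section{Operator Realization of Quantum Channels}

Let $D(y)=\sum_me_{mm}ye_{mm}$ be the dephasing channel on $M_6$.

\begin{theorem}\label{main}
Let $T$ be a channel on $M_d$ with an invertible stationary density matrix $\rho$. Take a basis in which $\rho$ is diagonal and put $F=\rho\tens1_6$. Then there is a state $\phi$ on $H_F$ whose transition operator on $M_{6d}=M_d\tens M_6$ is
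\[ T_\phi=T\tens D. \]
In particular, $T_\phi(x\tens1)=T(x)\tens1$ for all $x\in M_d$.
\end{theorem}

We shall assemble $U$ from partial isometries placed on the edges of a tree. Put $N=6d$.

A \emph{link} from a Hilbert space $X$ to a Hilbert space $Y$ is a matrix $b=(b_{ij})$ of bounded operators $X\to Y$ such that both $b$ and $\tilde b$ are partial isometries $\C^N\tens X\to\C^N\tens Y$. Its \emph{range pair} is $(bb^*,\tilde b\tilde b^*)$ and its \emph{source pair} is $(b^*b,\tilde b^*\tilde b)$.

For an operator $P=(P_{ik})$ on $\C^N\tens Y$, define the weighted partial traces
\[ w_\pm(P)=\sum_if_i^{\pm1}P_{ii}. \]
These are operators on $Y$. If $P\ge0$ and $w_\pm(P)=0$ then $P=0$. By (\ref{tilde}),
\begin{equation}\label{balance}
w_-(bb^*)=\sum_{i,j}f_i^{-1}b_{ij}b_{ij}^*=w_-(\tilde b\tilde b^*).
\end{equation}

Call a pair $(P,Q)$ of projections on $\C^N\tens Y$ \emph{$\pm$-split} if there is a factorization $Y=Y_1\tens Y_2$ such that $P$ acts only on $\C^N\tens Y_1$, $Q$ acts only on $\C^N\tens Y_2$, and
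\[ w_\pm(P)=w_\pm(Q)=\gamma1 \]
for a number $\gamma\ge0$. If $\gamma=0$ then both projections vanish. The complement $(1-P,1-Q)$ of a $\pm$-split pair is again $\pm$-split, with $\gamma$ replaced by $\Tr F^{\pm1}-\gamma$.

\begin{lemma}\label{link}
Every non-zero $(-)$-split pair is the range pair of a link whose source pair is $(+)$-split. Every non-zero $(+)$-split pair is the source pair of a link whose range pair is $(-)$-split.
\end{lemma}
\proof Let $(P,Q)$ be $(-)$-split with $\gamma>0$. Let $X_1\subseteq\C^N\tens Y_1$ and $X_2\subseteq\C^N\tens Y_2$ be the ranges of $P$ and $Q$. Write $v_i:X_1\to Y_1$ and $y_j:X_2\to Y_2$ for the components of the two inclusions. Then
\[ v_iv_k^*=P_{ik},\qquad \sum_iv_i^*v_i=1,\qquad \sum_if_i^{-1}v_iv_i^*=\gamma1, \]
and the same holds for $y_j$ and $Q$. Define operators from $X=X_1\tens X_2$ to $Y$ by
\[ b_{ij}=(\gamma f_j)^{-1/2}\,v_i\tens y_j,\qquad\text{so that}\quad \tilde b_{ji}=(\gamma f_i)^{-1/2}\,v_i\tens y_j. \]
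We compute
\begin{align*}
(bb^*)_{ik}&=v_iv_k^*\tens\gamma^{-1}\sum_jf_j^{-1}y_jy_j^*=P_{ik}\tens1,\\
(\tilde b\tilde b^*)_{jl}&=\gamma^{-1}\sum_if_i^{-1}v_iv_i^*\tens y_jy_l^*=1\tens Q_{jl}.
\end{align*}
Thus $b$ is a link with range pair $(P,Q)$. Its source pair is given by
\[ (b^*b)_{jl}=\frac{1\tens y_j^*y_l}{\gamma\sqrt{f_jf_l}},\qquad (\tilde b^*\tilde b)_{ik}=\frac{v_i^*v_k\tens1}{\gamma\sqrt{f_if_k}}. \]
These projections act on different factors of $X$, and each has $w_+=\gamma^{-1}1$.

For the second statement, apply the first with $F^{-1}$ in place of $F$, and call the resulting link $c$. Put $b=c^*$. By (\ref{tilde}), $\tilde b$ formed with $F$ is the adjoint of $\tilde c$ formed with $F^{-1}$. So $b$ is a link for $F$, with the source and range pairs of $c$ interchanged. \qed

Lemma~\ref{link} can be applied repeatedly, taking complements in between. The resulting recursion for $\gamma$ is of the continued fraction type familiar from the Jones--Wenzl projections and from sums of projections \cite{KRS}. The pair coming from a channel is in general not split, and the ancilla serves to overcome this. We need a supply of projections with prescribed partial trace. The next construction is a version of the `spectral tetris' of \cite{CFM}. Let $L=\ell^2(\Z)$, with basis $|n\rangle$.

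\begin{lemma}\label{tetris}
For each $t\in[1,2]$ there is a projection $\pi^t$ on $\C^3\tens L$ with $\pi^t_{11}+\pi^t_{22}+\pi^t_{33}=t1$.
\end{lemma}
\proof Put $\theta=t-1$, $c_n=n\theta-\lfloor n\theta\rfloor$ and $\chi_n=\lfloor n\theta\rfloor-\lfloor(n-1)\theta\rfloor\in\{0,1\}$. The vectors
\[ \sqrt{c_n}\,e_3\tens|n\rangle+\sqrt{1-c_n}\,e_1\tens|n+1\rangle\quad(n\in\Z),\qquad e_2\tens|n\rangle\quad(\chi_n=1) \]
are orthonormal. Let $\pi^t$ project onto their closed span. Then $\pi^t_{11},\pi^t_{22},\pi^t_{33}$ are diagonal, with $n$th entries $1-c_{n-1}$, $\chi_n$ and $c_n$. These add up to $1+\theta$. \qed

Write $E_m=1_d\tens e_{mm}$ for the six blocks of $\C^N$. Each has $w_-(E_m)=\kappa$, where $\kappa=\Tr\rho^{-1}$. We omit tensor factors $1$ where they are clear.

\begin{lemma}\label{split}
Let $Y_0$ be finite-dimensional. Let $p,q\le E_m$ be projections on $\C^N\tens Y_0$ with $w_-(p)=w_-(q)$, and put $Y=Y_0\tens L\tens L$. Then there are finitely many pairs $(P_s,Q_s)$ of projections on $\C^N\tens Y$ with
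\[ p+\sum_sP_s=1=q+\sum_sQ_s, \]
each of which is supported on $\C^N\tens Y'$ for some closed subspace $Y'\subseteq Y$ and is $(-)$-split there.
\end{lemma}
\proof We may assume $m=1$. The operator $G=w_-(p)=w_-(q)$ obeys $0\le G\le\kappa$. Choose an orthonormal eigenbasis $z_a$ of $Y_0$, with eigenvalues $\kappa g_a$, so that $0\le g_a\le1$.

Identify blocks $2,3,4$ with $\C^d\tens\C^3$. On the subspace $\C z_a\tens L\tens L$, let $P_a$ be $1_d\tens\pi^{2-g_a}$ acting on these blocks and the first copy of $L$. Let $Q_a$ be the same projection using the second copy of $L$. The pair $(P_a,Q_a)$ is $(-)$-split on this subspace, with $\gamma=\kappa(2-g_a)$.

Now put
\[ p'=p+\sum_aP_a,\qquad q'=q+\sum_aQ_a,\qquad E=E_1+E_2+E_3+E_4. \]
Then $p'$ and $q'$ are projections below $E$, and $w_-(p')=w_-(q')=2\kappa1$. Hence each of $E-p'$, $E-q'$ and $1-E$ has $w_-=2\kappa1$. Since $1-E$ acts on $\C^N$ alone, the pairs
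\[ (E-p',\,1-E),\qquad(1-E,\,E-q') \]
are $(-)$-split, for the trivial factorizations $Y\tens\C$ and $\C\tens Y$. Together with the $(P_a,Q_a)$ they have the required sums. \qed

\noindent{\bf Proof of Theorem~\ref{main}}\quad Let $K_1,\dots,K_r$ be Kraus operators for $T$, and let $\eta_a$ be the standard basis of $\C^r$. We construct a family of \emph{input} spaces, a family of \emph{output} spaces, and links from inputs to outputs.

Start with one input space $X^{0}=L\tens L$ and six output spaces $Y^{m}=\C^r\tens L\tens L$. Define $b^{m}_{ij}:X^0\to Y^m$ by
\[ b^m_{ij}\,\zeta=\sum_a(K_a\tens e_{mm})_{ij}\ \eta_a\tens\zeta . \]
Then $(b^m)^*b^m=\sum_aK_a^*K_a\tens e_{mm}=E_m$. The matrix $\tilde b^m$ has the same form with $K_a$ replaced by $\tilde K_a=\rho^{1/2}K_a^t\rho^{-1/2}$. The complex conjugate of (\ref{stat}) gives
\[ \sum_a\tilde K_a^*\tilde K_a=\rho^{-1/2}\Big(\sum_a\bar K_a\rho K_a^t\Big)\rho^{-1/2}=1 . \]
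So $b^m$ is a link with source pair $(E_m,E_m)$. These six source pairs add up to $(1,1)$.

The range pair of $b^m$ consists of projections $p,q\le E_m$ acting on $\C^N\tens\C^r$ only. They have $w_-(p)=w_-(q)$ by (\ref{balance}). Lemma~\ref{split} writes the complement as a finite sum of pairs, each $(-)$-split on a subspace of $Y^m$. For each non-zero pair in this sum we attach a chain, as follows.

By Lemma~\ref{link}, the pair is the range pair of a link from a new input space into that subspace, and hence into $Y^m$. The source pair of this link is $(+)$-split, and so is its complement. If the complement is non-zero, it is the source pair of a link to a new output space. The complement of the range pair of that link is $(-)$-split. We continue in this way, stopping only if a complement is zero.

We obtain countably many spaces and links. At every input space the source pairs of the links leaving it add up to $(1,1)$. At every output space the range pairs of the links arriving add up to $(1,1)$. Let $\mathcal X$ and $\mathcal Y$ be the Hilbert direct sums of all input spaces and of all output spaces.

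Regarded as maps $\C^N\tens\mathcal X\to\C^N\tens\mathcal Y$, the links $b$ are partial isometries. Their initial projections are orthogonal with sum $1$, and so are their final projections. Hence $U=\sum b$ converges strongly to a unitary. The same argument applies to the $\tilde b$, and $\sum\tilde b=\tilde U$ entry by entry. So $\tilde U$ is unitary too.

Both $\mathcal X$ and $\mathcal Y$ are separable and infinite-dimensional. Identify them by any unitary, which preserves the unitarity of $U$ and $\tilde U$. Then $u\mapsto U$ is a $*$-representation of $H_F$. Let $\phi$ be the state of a unit vector $\xi\in X^0$. Only the six links $b^m$ leave $X^0$, so
\[ U_{ij}\xi=\sum_{m,a}(K_a\tens e_{mm})_{ij}\,\eta_a^m, \]
where the vectors $\eta^m_a=\eta_a\tens\xi\in Y^m$ are orthonormal. By (\ref{kraus}), $T_\phi$ has Kraus operators $K_a\tens e_{mm}$. Thus $T_\phi=T\tens D$. \qed

\begin{corol}\label{class}
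For a channel $T$ on a finite-dimensional $C^*$-algebra $A$, the following are equivalent.
\begin{itemize}
\item[(a)] $T$ has a faithful stationary state.
\item[(b)] $T$ is realised in a random walk on a compact Hopf $*$-algebra.
\item[(c)] $T$ has the form (\ref{Wform}) for a compact Hopf $*$-algebra $H'$, a state $\phi'$ and an injective $*$-homomorphism $J:A\to H'$.
\end{itemize}
When $A=M_d$, the Hopf $*$-algebra in (b) or (c) can be taken of Kac type if and only if $T$ is doubly stochastic.
\end{corol}
\proof Assume (a), with stationary state $\psi$. Embed $A$ block-diagonally in some $M_d$, and let $\mathbb E:M_d\to A$ be the compression to the blocks. The channel $T\mathbb E$ on $M_d$ extends $T$ and has the faithful stationary state $\psi\mathbb E$. Theorem~\ref{main} gives (b), with $j(x)=x\tens1$.

Lemma~\ref{inside} shows that (b) implies (c). Under (c), the functional $\int\circ J$ is positive, faithful and invariant under $T$, which gives (a). It is a trace if $H'$ is of Kac type, and for $A=M_d$ this makes $T$ doubly stochastic. Conversely, a doubly stochastic $T$ allows us to take $F$ scalar. \qed

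The Hopf algebra and the embedding in Theorem~\ref{main} depend only on $\rho$. Hence any sequence of channels preserving $\rho$ is a non-stationary walk on the same quantum group. In particular, all doubly stochastic channels on $M_d$ are walks on $U^+_{6d}$, and each $T\tens D$ has a biunitary dilation.

No compact group could serve here, with an ancilla of any finite size. For it would express $T(x)$ as an average of maps $(\id\tens{\rm tr})(V^*(x\tens1)V)$ with $V$ unitary. This would make $T$ factorizable, which fails for the examples in \cite{HM}.

We now show that the ancilla cannot be dispensed with in general, even if the quantum group is allowed to vary.

\begin{propos}\label{counter}
Let $s=3/5$ and $c=4/5$. The channel $T$ on $M_3$ with Kraus operators
\[ K_1=\begin{pmatrix}s&0&0\\0&c&0\\0&0&0\end{pmatrix},\qquad K_2=\begin{pmatrix}0&0&1\\c&0&0\\0&s&0\end{pmatrix} \]
has a faithful stationary state. It is not equal to $T_\phi$ for any state $\phi$ and any coaction of a compact Hopf $*$-algebra on $M_3$ itself.
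\end{propos}
\proof The diagonal entries of (\ref{stat}) say that $c^2\rho_{11}=s^2\rho_{22}=\rho_{33}$. The others say that
\[ \rho_{23}=cs\rho_{12},\qquad\rho_{31}=s\rho_{23},\qquad\rho_{12}=sc\rho_{12}+c\rho_{31}. \]
Since $sc+s^2c^2\ne1$, the off-diagonal entries vanish. So the stationary state is unique, and $\rho$ is proportional to ${\rm diag}(c^{-2},s^{-2},1)$.

Suppose that $T=T_\phi$. The invariant state in (\ref{inv}) must then be $\Tr(\rho\,\cdot)$. In the GNS representation of $\phi$, with space $\mathcal K$ and vector $\xi$, the coaction becomes a unital representation of $M_3$. It therefore has the form $x\mapsto U^*(1\tens x)U$ for a unitary $U:\mathcal K\tens\C^3\to\mathcal K'\tens\C^3$. Equation (\ref{inv}) becomes
\begin{equation}\label{inv2}
\sum_j\rho_{jj}U_{ij}^*U_{kj}=\rho_{ii}\delta_{ik}.
\end{equation}
The equality $T=T_\phi$ determines the inner products of the vectors $U_{ij}\xi$. As $K_1,K_2$ are linearly independent, it follows that $U_{ij}\xi=(K_1)_{ij}\eta_1+(K_2)_{ij}\eta_2$ for some orthonormal $\eta_1,\eta_2\in\mathcal K'$.

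Extend $\xi$ to an orthonormal basis of $\mathcal K$. For each further basis vector $\zeta$, define $3\times3$ matrices by $Y_{ij}=\langle\eta_1,U_{ij}\zeta\rangle$ and $Z_{ij}=\langle\eta_2,U_{ij}\zeta\rangle$. From $U^*U=1$, from (\ref{inv2}) and from $UU^*=1$ we obtain, in turn,
\[ K_1^*Y+K_2^*Z=0,\qquad Y\rho K_1^*+Z\rho K_2^*=0,\qquad \sum_\zeta ZZ^*=1-K_2K_2^*={\rm diag}(0,s^2,c^2). \]
The second row of the first equation and the three columns of the second equation read
\[ cY_{2j}+sZ_{3j}=0,\qquad sc^{-2}Y_{i1}+Z_{i3}=0,\qquad s^{-2}Y_{i2}+c^{-2}Z_{i1}=0,\qquad Z_{i2}=0. \]
From $Z_{32}=0$ we get $Y_{22}=0$ and then $Z_{21}=0$. Also $Z_{22}=0$, so the third equation gives $\sum_\zeta|Z_{23}|^2=s^2$. Moreover,
\[ Z_{31}=-cs^{-1}Y_{21}=c^3s^{-2}Z_{23}. \]
Hence $c^6s^{-2}=\sum_\zeta|Z_{31}|^2\le c^2$, that is, $c^2\le s$. But $c^2=16/25$ and $s=15/25$. \qed

\section{Time-Reversal, Faithful Channels and Continuous Time}

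A channel $T$ with invertible stationary density $\rho$ has a standard time-reverse $T^{\rm rev}$, with Kraus operators $\rho^{1/2}K_a^*\rho^{-1/2}$; see \cite{Cr}. This is the Petz recovery map of $T$. The condition $T=T^{\rm rev}$ is a form of detailed balance. In our realization, reversal of the channel comes from a fixed symmetry of the quantum group, its unitary antipode.

\begin{propos}\label{rev}
There is a linear, $*$-preserving, involutive anti-automorphism $R$ of $H_F$ with $R(u_{ij})=(\tilde u_{ij})^*$. For the state $\phi$ of Theorem~\ref{main},
\[ T_{\phi\circ R}=T^{\rm rev}\tens D. \]
If $T=T^{\rm rev}$, then $\phi$ can be chosen with $\phi\circ R=\phi$.
\end{propos}
\proof The stated formula and (\ref{tilde}) give $R(\tilde u_{ij})=u_{ij}^*$. So $R$ interchanges the unitarity relations for $u$ and for $\tilde u$. Hence it is well defined, and $R^2=\id$. Since $R(h^*h)=R(h)R(h)^*$, the functional $\phi\circ R$ is a state.

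Let $C_a$ be the matrices in (\ref{kraus}) and put $C'_a=F^{1/2}C_a^*F^{-1/2}$. This is the entrywise conjugate of $\tilde C_a$, and so
\[ \phi\big(R(u_{ij}^*u_{kl})\big)=\phi\big((\tilde u_{kl})^*\tilde u_{ij}\big)=\sum_a\overline{(C'_a)_{ij}}\,(C'_a)_{kl}. \]
By (\ref{Tcomp}), $T_{\phi\circ R}$ has Kraus operators $C'_a$. In Theorem~\ref{main} these are $\rho^{1/2}K_a^*\rho^{-1/2}\tens e_{mm}$. For the last statement, replace $\phi$ by $\frac12(\phi+\phi\circ R)$. \qed

A faithful channel need not have a faithful stationary state. However, it can still be reversed on the maximally mixed input, and alternating the forward and backward steps gives a stationary process. This lets us treat Hopf $*$-algebras that are not compact.

Let $H_N^{\rm fr}$ be the algebra generated by the entries of $N\times N$ matrices $u^{(n)}$, $n\in\Z$, with the relations that $(u^{(n+1)})^t$ is the two-sided inverse of $u^{(n)}$. With
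\[ \Delta u^{(n)}_{ij}=\sum_ku^{(n)}_{ik}\tens u^{(n)}_{kj},\qquad\eps u^{(n)}_{ij}=\delta_{ij},\qquad Su^{(n)}_{ij}=u^{(n+1)}_{ji}, \]
this is the free Hopf algebra with bijective antipode on a matrix coalgebra \cite{Tak,Sch}. The assignment $(u^{(n)}_{ij})^*=u^{(1-n)}_{ij}$ respects the relations and $\Delta$, so it makes $H_N^{\rm fr}$ a Hopf $*$-algebra. The matrix $u^{(0)}$ is unitary, and hence defines a coaction on $M_N$ as in Section~2.3.

\begin{theorem}\label{faithful}
A channel on a finite-dimensional $C^*$-algebra is realised in a random walk on some Hopf $*$-algebra if and only if it is faithful. Every faithful channel on $M_d$ is realised in a walk on $H^{\rm fr}_{12d}$.
\end{theorem}
\proof Necessity is Lemma~\ref{nec}. For the converse, the compression $\mathbb E$ in the proof of Corollary~\ref{class} is faithful, so it suffices to treat $M_d$.

The matrix $\sigma=\sum K_aK_a^*$ is invertible, and we may take it diagonal. Put $K'_a=K_a^*\sigma^{-1/2}$. Then
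\[ \sum_a(K'_a)^*K'_a=1,\qquad\sum_aK'_a\sigma(K'_a)^*=1. \]
So the operators $K_a\tens e_{21}$ and $K'_a\tens e_{12}$ are the Kraus operators of a channel $\hat T$ on $M_d\tens M_2$. It has an invertible stationary density proportional to $1\tens e_{11}+\sigma\tens e_{22}$, and
\[ \hat T(x\tens e_{22})=T(x)\tens e_{11}. \]

Let $F,U,\xi$ be given by the proof of Theorem~\ref{main} for $\hat T$, so that $N=12d$. Write $\bar U=(U_{ij}^*)$. Unitarity of $U$ and of $\tilde U$ says that
\[ U^{-1}=\bar U^t,\qquad\bar U^{-1}=FU^tF^{-1}. \]
Let $\Sigma=1_d\tens(e_{12}+e_{21})\tens1_6$. This is a real orthogonal scalar matrix, so $(\Sigma V)^t=V^t\Sigma^{-1}$ for any operator matrix $V$. It follows that
\[ u^{(2n)}\mapsto\Sigma F^{-n}UF^n,\qquad u^{(2n+1)}\mapsto\Sigma F^n\bar UF^{-n} \]
satisfies the relations of $H_N^{\rm fr}$. It also respects $*$, since the entrywise adjoint of the image of $u^{(2n)}$ is the image of $u^{(1-2n)}$.

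Let $\phi$ be the state of $\xi$ in this representation. As $u^{(0)}\mapsto\Sigma U$, we have $T_\phi(y)=(\hat T\tens D)(\Sigma y\Sigma)$. For $j(x)=x\tens e_{11}\tens1$ this gives
\[ T_\phi j(x)=\hat T(x\tens e_{22})\tens1=j(Tx).\qquad\square \]

The amplitude damping channel, with $K_1={\rm diag}(1,\sqrt{1-\theta})$ and $K_2=\sqrt\theta\,e_{12}$, illustrates the three possibilities. At $\theta=0$ it is doubly stochastic. For $0<\theta<1$ it is faithful but its only stationary state is pure. It is then realised in a walk on a Hopf $*$-algebra, but never on a compact one. At $\theta=1$ it is not faithful, and no Hopf $*$-algebra realises it.

Finally, we take a continuum limit of the walks of Theorem~\ref{main}. We have no control over the states $\phi$ on higher corepresentations, so we pass to the limit through resolvents, as in the Trotter--Kato theorem.

\begin{propos}\label{cont}
Let $T_t=e^{t\mathcal L}$, $t\ge0$, be a semigroup of channels on $M_d$ with a common invertible stationary density $\rho$, and let $F=\rho\tens1_6$ as before. There are states $\phi_t$ on $H_F$ such that $t\mapsto\phi_t(h)$ is continuous on $[0,\infty)$ for every $h$, and
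\[ \phi_s\phi_t=\phi_{s+t},\qquad T_{\phi_t}=T_t\tens D. \]
\end{propos}
\proof For a functional $\psi$ and a unitary corepresentation $v$, write $\psi(v)$ for the matrix $(\psi(v_{ij}))$. The map $\psi\mapsto\psi(v)$ is multiplicative and takes states to contractions. Since the $v_{ij}$ span $H_F$, pointwise convergence of functionals can be tested on these matrices.

By Theorem~\ref{main}, choose states $\psi_n$ with $T_{\psi_n}=T_{1/n}\tens D$. For $\lambda>0$ define the states
\[ r_{n,\lambda}=\sum_{k\ge0}\frac{\lambda n^k}{(\lambda+n)^{k+1}}\,\psi_n^k,\qquad r_{n,\lambda}(v)=\lambda\big(\lambda-n(\psi_n(v)-1)\big)^{-1}. \]
Let $r_\lambda$ be their pointwise limit along a fixed free ultrafilter on $n$. It is again a state. For each $v$, the matrices $\Gamma_\lambda=\lambda^{-1}r_\lambda(v)$ obey
\[ \Gamma_\lambda-\Gamma_\mu=(\mu-\lambda)\Gamma_\lambda\Gamma_\mu,\qquad\|\lambda\Gamma_\lambda\|\le1. \]
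They therefore commute, and their kernel and range do not depend on $\lambda$. As $\lambda\to\infty$,
\[ \lambda\Gamma_\lambda\Gamma_1=\Gamma_1-\Gamma_\lambda+\Gamma_\lambda\Gamma_1\to\Gamma_1. \]
So the kernel and range meet only in $0$, and they are complementary. On the range we have $\Gamma_\lambda=(\lambda-\Lambda)^{-1}$ for a single matrix $\Lambda$. Hence the limits
\[ \phi_t=\lim_{k\to\infty}(r_{k/t})^k\quad(t>0),\qquad\phi_0=\lim_{\lambda\to\infty}r_\lambda \]
exist pointwise and are states, with $\phi_t(v)=e^{t\Lambda}\oplus0$. This proves continuity and the semigroup law.

It remains to compute the transition operators. On the range of $\id\tens D$, the operator $T_{r_{n,\lambda}}$ equals $\lambda(\lambda-n(T_{1/n}-\id))^{-1}\tens\id$. On the kernel it is the scalar $\lambda/(\lambda+n)$. Thus $T_{r_\lambda}=\lambda(\lambda-\mathcal L)^{-1}\tens D$, and so $T_{\phi_t}=e^{t\mathcal L}\tens D$. \qed

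Here $\phi_0$ is an idempotent state rather than the counit. It dephases the ancilla and leaves the system unchanged. Thus every finite-dimensional quantum Markov semigroup with a faithful stationary state is part of a continuous convolution semigroup on a compact quantum group, and by Lemma~\ref{nec} a faithful stationary state is necessary for each of its steps.

\end{document}
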